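\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{con}[thm]{Conventions}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\Hrt}{\mathcal{H}_{g,n}^{rt}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Integral tautological classes on $\Hrt$]
{Integral tautological classes on the moduli space of hyperelliptic curves with rational tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

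\begin{abstract}
Tavakol identified the rational tautological ring of the moduli space of $n$-pointed hyperelliptic curves of genus $g$ with rational tails with that of a single fiber. We determine this ring over $\Z[1/2]$, torsion included, for all $g$ and $n$. It embeds in the equivariant cohomology of three explicit fibers, and we show that this fails over $\Z$. Over $\Z$ we find all relations of degree at most $(g+1)/2$. We also compute the orders of the Faber-Pandharipande and Gross-Schoen cycles, which answers a question of Tavakol.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The subject of this article is the tautological ring, with integer coefficients, of the stack $\Hrt$ of stable $n$-pointed hyperelliptic curves of genus $g$ with rational tails. The fiber of $\Hrt\to\CH_g$ over a curve $X$ is the Fulton-MacPherson space $X[n]$. Tavakol \cite{T} proved that, with rational coefficients, restriction to $X[n]$ is an isomorphism of tautological rings. He described all relations and deduced that the ring is Gorenstein and injects into cohomology. He also asked for the orders of the basic relations in the integral Chow ring.

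Later work with rational coefficients includes \cite{Pet,PTY} and the computation of the Chow ring of $\CH_{g,n}$ for $n\le 2g+6$ by Canning and Larson \cite{CL}. The integral Chow ring of $\CH_g$ is due to Vistoli \cite{V}, Edidin and Fulghesu \cite{EF} and Di Lorenzo \cite{DL}. Edidin and Hu \cite{EH} treat marked Weierstra{\ss} points. The closest work to ours is that of Landi \cite{La}, who builds on Pernice \cite{Per}. He computes the integral Chow ring of the open stack $\CH_{g,n}$ for $n\le2$, and up to the order of one class for $n\le 2g+2$. The diagonal classes, which carry most of the structure found by Tavakol, vanish on this open stack.

We define $R^*(\Hrt)$ as the subring of the integral Chow ring generated by the canonical classes of the markings, the boundary divisors, and the divisors where a marking is a Weierstra{\ss} point or two markings are conjugate. Its image in the Chow ring of $X[n]$ is denoted by $R^*(X[n])$. Over $\QQ$ these are Tavakol's rings. Much of the torsion is lost on $X[n]$. To recover it we keep track of the automorphisms of three curves:
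\begin{itemize}
\item $X_1:\ y^2=x^{2g+1}+x$,
\item $X_2:\ y^2=x^{2g+1}+1$,
\item $X_3:\ y^2=x^{2g+2}+1$.
\end{itemize}

\begin{thm}\label{main}
Let $g\ge2$, $n\ge1$ and $\Lambda=\Z[1/2]$.
\begin{enumerate}
\item The restriction map
$$R^*(\Hrt)\otimes\Lambda\longrightarrow\prod_{s=1}^3H^*_{\Aut X_s}(X_s[n];\Lambda)$$
is injective. In particular, $R^*(\Hrt)\otimes\Lambda$ injects into $H^*(\Hrt;\Lambda)$.
\item For every hyperelliptic curve $X$ of genus $g$, the kernel of
$$R^*(\Hrt)\otimes\Lambda\longrightarrow R^*(X[n])\otimes\Lambda$$
is the torsion subgroup, and it is killed by $g(g+1)(2g+1)$. The target injects into $H^*(X[n];\Lambda)$.
\end{enumerate}
\end{thm}

The torsion is computed in every degree in Corollary \ref{groups} and Section \ref{FM}. We obtain the exact range of coefficients for which Tavakol's isomorphism holds.

\begin{cor}\label{coeff}
Restriction to $X[n]$ is an isomorphism of tautological rings over a subring of $\QQ$ if and only if $g(g+1)(2g+1)$ is invertible in that subring.
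\end{cor}

Theorem \ref{main} is proved together with a presentation of the ring.

\begin{thm}\label{pres}
Consider the linear relations \eqref{L}, the quadratic relations \eqref{Q} and the boundary relations \eqref{F}.
\begin{enumerate}
\item Together with the relations \eqref{alpha} of degree $g+1$, they generate all relations in $R^*(\Hrt)\otimes\Lambda$, for all $g$ and $n$.
\item Over $\Z$ they generate all relations of degree $q$ if $2q\le g+1$, for any $n$, and also if $n+2q\le 2g+3$.
\item For $n\le 2g+3$ the ring $R^*(\Hrt)$ is the whole integral Chow ring.
\end{enumerate}
\end{thm}

In Section \ref{orders} we answer Tavakol's question. The Faber-Pandharipande cycle has order $\lcm(4g,2g+1,2g+2)$, and the Gross-Schoen cycle based at a Weierstra{\ss} point has order $4g(2g+1)$.

One would like to have Theorem \ref{main}(1) over $\Z$. In Section \ref{failure} we show that this is false for even $g\ge8$, even if all hyperelliptic curves are used. We do not determine the $2$-primary relations outside the range of Theorem \ref{pres}(2).

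\begin{con}
We work over $\mathbb C$. Chow groups have integer coefficients, and those of quotient stacks are the equivariant Chow groups of \cite{EG}. A subscript $\Lambda$ denotes the tensor product with $\Lambda=\Z[1/2]$. For a point $p$ of a hyperelliptic curve we write $+p=p$, and $-p$ for its conjugate.
\end{con}

\section{Tautological classes with integer coefficients}

Let $\LL=\OO_{\PP^1}(g+1)$, $V=H^0(\PP^1,\LL^2)$ and $G=GL_2/\mu_{g+1}$. By \cite{AV} we have $\CH_g=[U/G]$, where $U\subset V$ consists of the forms without multiple roots. Put
$$Y_n=\{(f,p_1,\dots,p_n):\ f\in V,\ p_i=(x_i,y_i),\ x_i\in\PP^1,\ y_i\in\LL_{x_i},\ y_i^2=f(x_i)\}.$$
The $n$-fold fiber product $\CC^n$ of the universal curve is the quotient by $G$ of the part of $Y_n$ lying over $U$.

For a sign $\ep$ and any $i,j$, let $d^\ep_{ij}=d^\ep_{ji}$ be the pull-back of the diagonal class along $(\ep p_i,p_j):\CC^n\to\CC^2$. For $i\ne j$ it is the class of the divisor $p_j=\ep p_i$. For $i=j$ we get
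$$d^+_{ii}=-K_i,\qquad d^-_{ii}=W_i,$$
where $K_i$ is the relative canonical class and $W_i$ is the class of the Weierstra{\ss} divisor $y_i=0$. We set
$$\delta_{ij}=d^+_{ij}+d^-_{ij},\qquad \beta_{ij}=d^+_{ij}-d^-_{ij}.$$
As usual, $D_I$ is the boundary divisor of $\Hrt$ where the markings in $I$ lie on a rational tail, for $|I|\ge2$.

\begin{dfn}
The ring $R^*(\CC^n)\subseteq A^*(\CC^n)$ is generated by the classes $d^\pm_{ij}$. The ring $R^*(\Hrt)\subseteq A^*(\Hrt)$ is generated by their pull-backs and the classes $D_I$.
\end{dfn}

The classes $W_i$ and $\delta_{ij}$ come from $P_n=A^*_G((\PP^1)^n)$. There $W_i$ and $\delta_{ii}$ are the Chern classes of $\LL$ and of the tangent bundle on the $i$th factor, and $\delta_{ij}$ is a diagonal class for $i\neq j$. The stabilizer in $G$ of a point of $\PP^1$ is solvable, and the fibers of these two line bundles form a basis of its characters. So $P_1=\Z[W_1,\delta_{11}]$. Each further factor is a $\PP^1$-bundle with a section, and hence
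$$P_n=P_1[\delta_{12},\dots,\delta_{1n}]/\big(\delta_{1j}(\delta_{1j}-\delta_{11})\big).$$

\begin{prop}
For all indices $i,j,k$, not necessarily distinct, and all signs $\ep,\ep'$, the following relations hold in $A^*(\CC^n)$:
\begin{equation}\label{L}
\begin{gathered}
\delta_{ij}+\delta_{kk}=\delta_{ik}+\delta_{jk},\qquad W_j-W_i=(g+1)(\delta_{ij}-\delta_{ii}),\\
(4g+2)\big(2W_i-(g+1)\delta_{ii}\big)=0,
\end{gathered}
\end{equation}
\begin{equation}\label{Q}
d^\ep_{ij}\,\big(d^{\ep'}_{jk}-d^{\ep\ep'}_{ik}\big)=0.
\end{equation}
\end{prop}

\begin{proof}
The first two relations hold in $P_n$, since both sides have the same degree on each factor and agree on the small diagonal. The class $2W_i-(g+1)\delta_{ii}$ has degree zero on $\PP^1$, so it is a character of $G$. A character of $G$ is determined by its weight under the scalings of $\LL$, and this one has the same weight as $f$. The discriminant has degree $4g+2$ in $f$ and is invertible on $U$. This gives the third relation.

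Relation \eqref{Q} is trivial if $i=j$ and $\ep=+$. Otherwise $d^\ep_{ij}$ is the class of the divisor $p_j=\ep p_i$, and on this divisor the maps $(\ep'p_j,p_k)$ and $(\ep\ep'p_i,p_k)$ to $\CC^2$ coincide.
\end{proof}

Let $S_n$ be the polynomial ring over $\Z$ in the symbols $d^\pm_{ij}=d^\pm_{ji}$ modulo \eqref{L} and \eqref{Q}. Any map of index sets induces a homomorphism of these rings. We record some consequences of \eqref{Q} in $S_n$:
\begin{equation}\label{Q2}
\begin{gathered}
d^\ep_{ij}(\delta_{jk}-\delta_{ik})=0,\qquad W_i\beta_{ij}=0,\qquad W_i(W_i+K_i)=0,\\
d^+_{ij}d^-_{ij}=W_id^+_{ij},\qquad \beta_{ij}\beta_{ik}=\delta_{ij}\beta_{jk}.
\end{gathered}
\end{equation}
For the first one sum over $\ep'$. For the last one multiply by $\ep'$ and sum over both signs. The others are special cases with a repeated index. The first one shows that $S_n$ is a $P_n$-algebra.

After inverting $2$ we put
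$$z_i=\tfrac12\delta_{ii},\qquad \tau=W_i-(g+1)z_i,\qquad c=z_i^2.$$
Then $\delta_{ij}=z_i+z_j$, and $\tau$ and $c$ do not depend on $i$. Both are pulled back from $BG$: the class $2\tau$ is a character, and $-4c$ is the second Chern class of $H^0(\PP^1,T_{\PP^1})$. For distinct $i,j,k,l$ we obtain in $(S_n)_\Lambda$:
\begin{gather}
(2g+1)\tau=0,\qquad \tau^2+g(g+1)c=0,\label{base}\\
(z_i-z_j)\beta_{ij}=0,\qquad (\tau+(g+1)z_i)\beta_{ij}=0,\label{two}\\
\beta_{ij}^2=\delta_{ij}^2-2W_i\delta_{ij},\qquad \beta_{ij}\beta_{ik}=(z_i+z_j)\beta_{jk},\label{three}\\
(z_i+z_k)\beta_{ij}\beta_{kl}=(z_i+z_j)\beta_{ik}\beta_{jl}.\label{four}
\end{gather}
Both sides of \eqref{four} equal $\beta_{ij}\beta_{ik}\beta_{il}$ by \eqref{three}.

\begin{rem}
Over $\QQ$ we have $\tau=0$, so all generators are expressed by $K_i$ and $d^+_{ij}$. In the notation of \cite{T} we then have $z_i=2a_i$ and $\beta_{ij}=2b_{i,j}$. Both sides of \eqref{four} are torsion, and this relation will govern most of the torsion.
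\end{rem}

\section{The Faber-Pandharipande and Gross-Schoen cycles}\label{orders}

We detect torsion classes on finite groups of automorphisms, an idea that goes back to Quillen \cite{Qu}. Suppose that $\mu_N$ acts on $X$ and fixes $p_1,\dots,p_n$. Pulling a class back along the resulting map $B\mu_N\to\CC^n$ gives its \emph{value} in
$$A^*(B\mu_N)=H^*(B\mu_N;\Z)=\Z[t]/(Nt).$$
The value of $d^\ep_{ij}$ is the character of the tangent line at $p_i$ if $p_j=\ep p_i$, and it is zero otherwise. We use the following fixed points, of which only $o_1$ is a Weierstra{\ss} point.
$$\begin{array}{llll}
\text{point}&\text{group}&\text{action}&\text{tangent character}\\ \hline
o_1=(0,0)\in X_1&\mu_{4g}&(\zeta^2x,\zeta y)&t\\
o_2=(0,1)\in X_2&\mu_{2g+1}&(\zeta x,y)&t\\
o_3=(0,1)\in X_3&\mu_{2g+2}&(\zeta x,y)&t\\
o_3'\in X_3\ \text{over}\ x=\infty&\mu_{g+1}&(\zeta x,y)&-t
\end{array}$$

\begin{prop}
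The Faber-Pandharipande cycle $K_1K_2-(2g-2)K_1d^+_{12}$ has order $\lcm(4g,2g+1,2g+2)$ in $A^2(\CC^2)$.
\end{prop}

\begin{proof}
Its value at $(o_1,o_1)$ is $(2g-1)t^2$, which has order $4g$. Its values at $(o_2,-o_2)$ and $(o_3,-o_3)$ are $t^2$, of orders $2g+1$ and $2g+2$.

For the upper bound write $W=W_1$ and $\delta=\delta_{11}$, so that $K_1=W-\delta$. By \eqref{L} and $W\beta_{12}=0$ the cycle equals
$$(W-\delta)(W-g\delta)+(g-1)\delta\beta_{12}.$$
Since $W(\delta-2W)=0$, the first term is an integral combination of $W^2$ and $\delta(\delta-2W)$. Multiply the last relation of \eqref{L} by $W$, by $\delta-2W$ and by $\beta_{12}$. This shows that $4g(2g+1)$ kills $W^2$, and that $(2g+1)(2g+2)$ kills $\delta(\delta-2W)$ and $\delta\beta_{12}$.
\end{proof}

With an extra marking $p_0$ as base point, the modified diagonal of Gross and Schoen \cite{GS} is
\begin{equation}\label{gamma}
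\gamma_{123}=d^+_{12}d^+_{13}-\sum d^+_{ij}d^+_{0k}+\sum d^+_{0i}d^+_{0j}.
\end{equation}
Both sums run over the three splittings $\{i,j\}\sqcup\{k\}$ of $\{1,2,3\}$. Integral relations on a fixed hyperelliptic curve and on its Jacobian are studied in \cite{GS} and \cite{MP}. We work over the stack $\mathcal W_g$ of curves with a Weierstra{\ss} point $p_0$.

\begin{prop}
The cycle $\gamma_{123}$ has order $4g(2g+1)$ in $A^2(\CC^3\times_{\CH_g}\mathcal W_g)$.
\end{prop}

\begin{proof}
Put all four points at $o_1$, or at the point at infinity of $X_2$. The value is the square of a faithful character of $\mu_{4g}$, respectively of $\mu_{2g+1}$. This gives the lower bound.

On this stack put $a_i=d^+_{0i}=d^-_{0i}$ and $\psi=K_0=-W_0$. Then $a_i^2=-\psi a_i$ and $a_id^+_{ij}=a_ia_j$. Relations \eqref{L} give $\delta_{ij}=2(a_i+a_j+\psi)$ and $4g(2g+1)\psi=0$. By \eqref{Q} we have
$$0=d^-_{12}(d^+_{23}-d^-_{13})=\delta_{12}d^+_{23}+\delta_{12}d^+_{13}+\delta_{13}d^+_{12}-\delta_{12}\delta_{13}-2d^+_{12}d^+_{13}.$$
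The right side is congruent to $-2\gamma_{123}$ modulo $2\psi$. So $2\gamma_{123}$ is a multiple of $2\psi$, and it is killed by $2g(2g+1)$.
\end{proof}

\section{The degree $g+1$ relation}

For a perfect matching $M$ of a set of markings put $\beta_M=\prod_{ij\in M}\beta_{ij}$. Over $\QQ$ the next relation is due to Tavakol. One of his proofs uses Faber's evaluation map \cite{Fa}. We use the same method, with a divisor chosen so that only powers of $2$ appear.

\begin{prop}
For every set $I$ of $2g+2$ markings we have
\begin{equation}\label{alpha}
\alpha_I:=\sum_M\beta_M=0\quad\text{in } A^{g+1}(\CC^n)_\Lambda,
\end{equation}
where $M$ runs over the perfect matchings of $I$.
\end{prop}

\begin{proof}
We may assume that $n=2g+2$. On the universal curve $\pi$ over $\CC^n$ consider the divisor $D=2p_1+p_2+\dots+p_n$ of degree $2g+3$, and the pull-back of $\LL$, of degree $2g+2$. The bundles $\mathbb E=\pi_*\LL$ and $\mathbb F=\pi_*(\LL|_D)$ have ranks $g+3$ and $2g+3$. The evaluation map $\mathbb E\to\mathbb F$ is injective on every fiber, so $c_{g+1}(\mathbb F-\mathbb E)=0$. Adding the points of $D$ one at a time gives
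$$c(\mathbb F)=(1+W_1)(1+W_1+K_1)\prod_{i=2}^n\Big(1+W_i-2d^+_{1i}-\sum_{1<j<i}d^+_{ji}\Big).$$

Substitute $d^+_{ji}=(\delta_{ji}+\beta_{ji})/2$ and take the component on which each of the $n$ involutions $p_i\mapsto-p_i$ acts by $-1$. The classes $c(\mathbb E)$, $W_i$, $K_i$ and $\delta_{ji}$ are invariant. So a monomial contributes only if every index occurs in one of its factors $\beta_{ji}$. In degree $g+1$ these are the monomials $\beta_M$, and each has coefficient $(-1)^{g+1}2^{-g}$.
\end{proof}

\section{Products of the universal curve away from two}\label{products}

\subsection{Matchings}

An \emph{$r$-matching} of a finite set $\Omega$ is a set of $r$ disjoint pairs. A \emph{transversal} of it is an $r$-subset meeting every pair. Let $u$ be a function on $r$-subsets with values in a $\Lambda$-module. We write $\hat u(F)$ for the sum of $u$ over the transversals of $F$. Adding a pair or an element is denoted by $+$.

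\begin{lem}\label{match}
\begin{enumerate}
\item If $|\Omega|\ge2r+1$ and $\hat u=0$, then $u=0$. Consequently the products $\prod_{ij\in F}(x_i+x_j)$ span the squarefree polynomials of degree $r$ over $\Lambda$.
\item Let $|\Omega|\ge2r+2$, and let $\phi$ be a function on $r$-matchings such that
\begin{equation}\label{ft}
\phi(F+ij)+\phi(F+kl)=\phi(F+ik)+\phi(F+jl)
\end{equation}
for all $(r-1)$-matchings $F$ and all distinct $i,j,k,l$ outside $F$. Then $\phi=\hat u$ for some $u$.
\end{enumerate}
\end{lem}

\begin{proof}
Both statements are trivial for $r=0$, and we use induction on $r$. We repeatedly use that a function $v$ on at least three points vanishes if $v(i)+v(j)=0$ for all $i\ne j$.

(1) Put $u_i(S)=u(S+i)$. For an $(r-1)$-matching $F$ we have $\hat u_i(F)+\hat u_j(F)=\hat u(F+ij)=0$. Hence $\hat u_i=0$, and $u_i=0$ by induction. For the consequence, let $u(S)$ be the class of the monomial $x_S$ modulo the given products.

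(2) Let $r=1$. By \eqref{ft} the element $u(i)=\frac12(\phi(ij)+\phi(ik)-\phi(jk))$ does not depend on $j$ and $k$, and $\hat u=\phi$.

Next let $r=2$ and $|\Omega|=6$. Let $L$ be the $\Lambda$-module generated by the $2$-matchings modulo \eqref{ft}. For a splitting of $\Omega$ into pairs $e,e',e''$, the element $\sigma(e)=[e,e']+[e,e'']$ depends only on $e$, and
$$2[e,e']=\sigma(e)+\sigma(e')-\sigma(e'').$$
So $L$ is generated by $15$ elements. By (1) it maps onto the squarefree quadratic polynomials, which are free of rank $15$. This map is therefore bijective, and the claim follows.

Now let $r\ge2$ be arbitrary. By the case $r=1$ there are unique $\phi_i(F)$ with
$$\phi(F+ij)=\phi_i(F)+\phi_j(F).$$
We claim that $\phi_i$ satisfies \eqref{ft} on $\Omega\setminus\{i\}$. An instance of this involves an $(r-2)$-matching $F$ and four further points. Add $i$ and one more point outside $F$. On these six points $\phi(F+\cdot)=\hat w$ for some $w$. Uniqueness gives $\phi_i(F+ab)=w(ia)+w(ib)$, and this satisfies \eqref{ft}. By induction we get $\phi_i=\hat u_i$ for some $u_i$.

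It remains to show that $u_x(S+y)=u_y(S+x)$, since then $u(S+i):=u_i(S)$ is well defined and $\hat u=\phi$. Fix an $(r-2)$-matching $F$. Let $v(x,y)$ be the sum of $u_x(S+y)-u_y(S+x)$ over the transversals $S$ of $F$. Expanding $\phi(F+ab+a'b')$ along $ab$ and along $a'b'$ gives
$$\sum_{x\in\{a,b\}}\ \sum_{y\in\{a',b'\}}v(x,y)=0.$$
There are at least six points outside $F$. Applying our first observation in $y$ and then in $x$ gives $v=0$. We conclude by (1) for $\Omega\setminus\{x,y\}$.
\end{proof}

Let $\Lambda'$ be a $\Lambda$-algebra and $|I|=2m\ge2$. The ring
$$Q=\Lambda'[z_i:i\in I]/(z_i^2-z_j^2)$$
is free over $\Lambda'[c]$ on the squarefree monomials $z_S$, where $c=z_i^2$. Let $N$ be the graded $Q$-module with a generator $\beta_M$ of degree $m$ for each perfect matching $M$ of $I$, and with the relations
\begin{equation}\label{N}
(z_i-z_j)\beta_{M'+ij}=0,\qquad (z_i+z_k)\beta_{M'+ij+kl}=(z_i+z_j)\beta_{M'+ik+jl}.
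\end{equation}
Since $(z_i-z_j)(z_i+z_j)=0$ in $Q$, there is a $Q$-linear map
$$\theta:N\to Q,\qquad \beta_M\mapsto\prod_{ij\in M}(z_i+z_j).$$

\begin{prop}\label{theta}
For $e\ge1$ the map $\theta$ is injective in degree $m+e$, and $N^{m+e}$ is free over $\Lambda'$ of rank
$$\nu(m,e)=\frac12\sum_{j=0}^e\binom{2m}{m-e+2j}.$$
\end{prop}

\begin{proof}
We first work modulo $c$. In degree $m+e$ the module $N/cN$ is spanned by the elements obtained from some $\beta_M$ by marking $e$ pairs of $M$ and multiplying by one $z_i$ from each marked pair. In particular it vanishes for $e>m$, as does $Q/cQ$.

Let $1\le e\le m$. Multiplying the second relation in \eqref{N} by $z_i$ shows that two marked pairs can be re-paired. So such an element depends only on the $(m-e)$-matching $F$ of unmarked pairs. Call it $\phi(F)$. The second relation in \eqref{N} gives \eqref{ft}, so $\phi=\hat u$ by Lemma \ref{match}. Modulo $c$ we have $\theta(\phi(F))=\sum z_{I\setminus S}$, summed over the transversals $S$ of $F$. Thus $z_{I\setminus S}\mapsto u(S)$ is a left inverse of $\theta$ modulo $c$. By Lemma \ref{match}(1), $\theta$ is also surjective modulo $c$ in this degree.

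This proves injectivity for $e=1$. For $e\ge2$ an element of the kernel has the form $c\xi$. Since $c$ is not a zero divisor in $Q$, we have $\theta(\xi)=0$. Then $z_i\xi=0$ by induction on $e$, and so $c\xi=0$.

In degree $m$ the elements $\theta(\beta_M)$ are squarefree and invariant under $z_S\mapsto z_{I\setminus S}$. They are therefore determined by their terms containing a fixed variable. By Lemma \ref{match}(1) for the other $2m-1$ variables, their span is free of rank $\binom{2m-1}{m-1}=\nu(m,0)$. For $e\ge1$ the image in degree $m+e$ is an extension of a free module of rank $\binom{2m}{m+e}$ by $c$ times the image in degree $m+e-2$. The formula for the rank follows.
\end{proof}

\subsection{The tautological ring of $\CC^n$}

Let $\overline S_n$ be the quotient of $(S_n)_\Lambda$ by the elements $\alpha_I$. It maps onto $R^*(\CC^n)_\Lambda$. For a set $I$ of $2m$ markings let $T_I\subseteq\overline S_n$ be spanned by the products of the $\beta_M$, for perfect matchings $M$ of $I$, with monomials in $\tau$, $c$ and the $z_i$ for $i\in I$. An element of $T_I$ of degree $m+e$ is said to have \emph{excess} $e$. The relations \eqref{three} lower the number of factors $\beta_{ij}$ in a monomial unless their pairs are disjoint. Hence
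\begin{equation}\label{dec}
\overline S_n=\sum_{I\cap J=\emptyset}z_JT_I,\qquad z_J=\prod_{j\in J}z_j.
\end{equation}

\begin{thm}\label{Cn}
The map $\overline S_n\to\prod_sH^*_{\Aut X_s}(X_s^n;\Lambda)$ is injective. In particular $\overline S_n=R^*(\CC^n)_\Lambda$. The sum \eqref{dec} is direct, and $z_JT_I\cong T_I$.
\end{thm}

\begin{proof}
Suppose that $\sum z_J\xi_{I,J}$ maps to zero, where $\xi_{I,J}\in T_I$. The $i$th involution acts on the image of $z_JT_I$ by $-1$ if $i\in I$ and by $+1$ otherwise. So we may fix $I$. Integrate over the factors in $J$ and pull back again. This kills $z_{J'}\xi_{I,J'}$ unless $J'\supseteq J$, and it sends $z_J\xi_{I,J}$ to $2^{|J|}\xi_{I,J}$. By descending induction on $J$, every $\xi_{I,J}$ maps to zero. It is thus enough to prove injectivity on $T_I$ in each excess $e$.

Let $e=0$. On any curve $X$ the cohomology class of $\beta_{ij}$ is twice the K\"unneth component of the diagonal in $H^1\otimes H^1$, which is the symplectic form up to sign. We use the second fundamental theorem for the symplectic group, proved over any commutative ring by De Concini and Procesi \cite[\S6]{DP}. It states that the relations among the symplectic pairings of vectors in rank $2g$ are generated by the Pfaffians of size $2g+2$. The signs of the Pfaffian cancel against those of the K\"unneth formula. So the linear relations among the classes $\beta_M$ in $H^*(X^n;\Lambda)$ are spanned by the products $\alpha_{I'}\beta_{M'}$. These vanish in $\overline S_n$.

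Let $e\ge1$. We localize at an odd prime $\ell$ and consider three cases.

\emph{Case 1: $\ell\nmid g(g+1)$.} By \eqref{base} and \eqref{two} the group is spanned by the elements $\tau^e\beta_M$. Relation \eqref{four} becomes $\tau\beta_{ij}\beta_{kl}=\tau\beta_{ik}\beta_{jl}$, so these elements are all equal. The group is thus cyclic and killed by $2g+1$. At $(o_2,\dots,o_2)$ we have $\beta_{ij}=t$ and $\tau=-(g+1)t/2$. So the value of $\tau^e\beta_M$ generates $\Z/(2g+1)$.

\emph{Case 2: $\ell\mid g$.} Now $\tau=0$, $gc=0$ and $z_i\beta_{ij}=0$. The group vanishes unless $m=0$ and $e$ is even. In that case it is generated by $c^{e/2}$. The value of this class at $(o_1,\dots,o_1)$ is $t^e$, which generates $\Z_{(\ell)}/g$.

\emph{Case 3: $\ell\mid g+1$.} Now $\tau=0$, and $g+1$ kills $c$ and $z_i\beta_{ij}$. Put $\Lambda'=\Z_{(\ell)}/(g+1)$. We take values for $\mu_{g+1}$ at the points of $\{o_3,o_3'\}^n$. At these points
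$$z_i=\pm t/2,\qquad \beta_{ij}=z_i+z_j,$$
and all choices of signs occur. If $m=0$, the group is zero or generated by $c^{e/2}$, whose value generates $\Lambda'$. If $m\ge1$, the group is a quotient of $N^{m+e}$. The values of an element of $N^{m+e}$ are obtained by applying $\theta$ and substituting $z_i=\pm t/2$. These substitutions are jointly injective on $Q^{m+e}$, since $2$ is invertible. Proposition \ref{theta} now shows that the group equals $N^{m+e}$ and is detected by its values.
\end{proof}

The proof also determines the groups.

\begin{cor}\label{groups}
Let $|I|=2m$. In excess zero $T_I$ is free over $\Lambda$. In excess $e\ge1$ it is isomorphic to
$$\begin{cases}
\Z/(2g+1)& m=0,\ e\ \text{odd},\\
\Lambda/g(g+1)(2g+1)& m=0,\ e\ \text{even},\\
\Z/(2g+1)\oplus\big(\Lambda/(g+1)\big)^{\nu(m,e)}& m\ge1.
\end{cases}$$
For every hyperelliptic curve $X$, the maps from $R^*(\CC^n)_\Lambda$ to $A^*(X^n)_\Lambda$ and to $H^*(X^n;\Lambda)$ both have the torsion subgroup as their kernel.
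\end{cor}

\begin{proof}
Only the last statement remains. In $A^*(X^n)_\Lambda$ we have $\tau=c=0$. The class $z_i$ is twice the class of a Weierstra{\ss} point on the $i$th factor, so $z_i\beta_{ij}=0$. Hence all terms of positive excess vanish. The terms of excess zero inject into $H^*(X^n;\Lambda)$ by the first two paragraphs of the previous proof.
\end{proof}

\section{Products of the universal curve over the integers}

Integral Chow rings of stacks of hyperelliptic curves are usually computed by excising the discriminant from a smooth space, as in \cite{V,EF,La}. We do the same with $Y_n$. This space is singular for $n\ge2$, so we first need to control its Chow groups.

A \emph{signed partition} $\pi$ is a partition of the markings, together with a condition $p_j=\pm p_i$ for each $j$ that is not the least element $i$ of its block. If there are $m$ blocks, these conditions define a closed subscheme $Y_\pi\cong Y_m$ of $Y_n$. Let $\Delta_\pi\in S_n$ be the product of the corresponding $d^\pm_{ij}$.

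By \eqref{Q}, the element $\Delta_\pi$ is divisible by $d^\ep_{jk}$ whenever $\pi$ imposes $p_k=\ep p_j$ with $j\ne k$. Also by \eqref{Q}, any product $d^\pm_{jk}\Delta_\pi$ is of the form $\Delta_{\pi'}$ or $d^\pm_{ii}\Delta_\pi$. So the $\Delta_\pi$ span $S_n$ over $P_n$.

\begin{lem}\label{gen}
Let $n\le2g+3$. Then $A^G_*(Y_n)$ is spanned over $P_n$ by the classes $[Y_\pi]$. The classes supported on $y_i=0$ are spanned by the $W_i\cap[Y_\pi]$. If $n\le2g+2$, the classes supported where $f$ has a multiple root at $x_i$ are spanned by the $W_i(W_i+K_i)\cap[Y_\pi]$.
\end{lem}

\begin{proof}
Let $Y_m^\circ\subset Y_m$ be the open set where the $x_i$ are distinct. The values $f(x_i)$ can be prescribed freely there. So $Y_m^\circ$ is an affine bundle over an open subset of the vector bundle on $(\PP^1)^m$ with coordinates $y_1,\dots,y_m$. Its Chow group is therefore spanned over $P_m$ by the fundamental class. Stratify $Y_n$ by the number of distinct $x_i$. Each stratum is a finite union of closed subsets $Y_\pi^\circ$, and the first claim follows by excision.

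The same argument applies to the other two loci. On $Y^\circ_m$ the first is the reduced zero scheme of $y_i$, a section of $\LL$. Inside it the second is the reduced zero scheme of $df(x_i)$. This is a section of $\LL^2\otimes\Omega_{\PP^1}$, whose class is $2W_i-\delta_{ii}=W_i+K_i$.
\end{proof}

\begin{lem}\label{Phi}
For $n\le2g+3$ there is a $P_n$-linear map $\Phi_n:A^G_*(Y_n)\to S_n$ with $\Phi_n[Y_\pi]=\Delta_\pi$ for all $\pi$.
\end{lem}

\begin{proof}
We have $A_*^G(Y_1)=P_1$, and we use induction on $n$. Define $Y_n'$ like $Y_n$, but with $f$ a section of $\LL^2$ over the divisor $x_1+\dots+x_n$ only. Then $Y_n\to Y_n'$ is a torsor under a vector bundle, so we may identify their Chow groups.

Let $B$ be the product of $Y'_{n-1}$ with the total space of $\LL$, with coordinates $(x_n,y_n)$. It is finite and flat over a smooth variety, hence Cohen-Macaulay. Let $\mathcal E$ be the rank two bundle on $B$ of pairs $(s,\tilde f)$. Here $s$ is a scalar, and $\tilde f$ is a section of $\LL^2$ over $x_1+\dots+x_n$ that extends $sf$. Consider the linear map
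$$\lambda:\mathcal E\to\LL^2_{x_n},\qquad \lambda(s,\tilde f)=\tilde f(x_n)-sy_n^2.$$
On the line $s=0$ it vanishes along the sum of the divisors $B_i=\{x_n=x_i\}$, $i<n$. Over $B_i$ we have
\begin{equation}\label{lambda}
\lambda=s\,(y_i-y_n)(y_i+y_n).
\end{equation}
So the zero scheme $Z\subset B$ of $\lambda$ is supported on the union of the sections $Z_i^\pm=\{p_n=\pm p_i\}\cong Y'_{n-1}$. It has codimension two, so it is regularly embedded. The blow-up of $B$ along $Z$ is the divisor $\lambda=0$ in $\PP(\mathcal E)$. Its open subset $s\ne0$ is $Y'_n$, and the complement maps isomorphically to $\bigcup B_i$.

By \cite[Proposition 6.7]{Fu} the Chow group of the blow-up is $A^G_*(B)\oplus A^G_{*-1}(Z)$. Here $A_*^G(B)=A_*^G(Y'_{n-1})\otimes_{P_{n-1}}P_n$. For $\xi\in A^G_*(Y'_{n-1})$ write $\xi_i^\pm$ for the corresponding class on $Z_i^\pm$. By \eqref{lambda}, the class defined by $\xi$ on the copy of $B_i$ in $s=0$ is $\delta_{in}\xi-\xi_i^+-\xi_i^-$. We apply excision, and the Mayer-Vietoris sequence for $Z$ \cite[Example 1.8.1]{Fu}. It follows that $A_*^G(Y_n')$ is the quotient of
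$$A^G_*(B)\oplus\bigoplus_{i,\pm}A^G_*(Z_i^\pm)$$
by two kinds of relations:
\begin{itemize}
\item $\delta_{in}\xi=\xi_i^++\xi_i^-$ for all $\xi$;
\item $\xi_i^\ep=\xi_j^{\ep'}$ for $(i,\ep)\neq(j,\ep')$ and $\xi$ supported on the locus $p_j=\ep\ep'p_i$.
\end{itemize}

Define $\Phi_n$ on $A^G_*(B)$ by extending $\Phi_{n-1}$ linearly, and put $\Phi_n(\xi_i^\pm)=d^\pm_{in}\Phi_{n-1}(\xi)$. This respects the first kind of relation. In the second kind the support is a copy of $Y_{n-2}$ if $i\ne j$, and it is the locus $y_i=0$ if $i=j$. By Lemma \ref{gen}, $\Phi_{n-1}(\xi)$ is then a multiple of $d_{ij}^{\ep\ep'}$, which kills $d^\ep_{in}-d^{\ep'}_{jn}$ by \eqref{Q}. So $\Phi_n$ is well defined. It is $P_n$-linear by the first relation in \eqref{Q2}.

Finally, let $\pi'$ be the restriction of $\pi$ to the first $n-1$ markings. If $\{n\}$ is a block of $\pi$, then $[Y_\pi]$ is the pull-back of $[Y_{\pi'}]$. Otherwise it is $[Y_{\pi'}]_i^\pm$, where $i$ is the least element of the block of $n$. In both cases $\Phi_n[Y_\pi]=\Delta_\pi$.
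\end{proof}

We use Landi's theorem for one marking \cite{La}:
$$A^*(\CC)=\Z[K,W]/\big((4g+2)((g+1)K-(g-1)W),\ W^2+KW\big).$$
In our notation it says that $A^*(\CC)=S_1$.

\begin{thm}\label{CnZ}
The map $S_n\to A^*(\CC^n)$ is surjective for $n\le2g+3$. It is injective in degree $q$ if $n+2q\le2g+3$, and also if $2q\le g+1$.
\end{thm}

\begin{proof}
Let $n\le2g+3$. The composite $A^G_*(Y_n)\to S_n\to A^*(\CC^n)$ agrees with restriction on the generators $[Y_\pi]$. This proves surjectivity. As $\Phi_n$ is onto, the kernel of $S_n\to A^*(\CC^n)$ is the image under $\Phi_n$ of the classes supported over $V\setminus U$.

Assume that $q\ge1$ and $n+2q\le2g+3$. Let $\Sigma_r$ be the vector bundle over $\PP^r$ of pairs $([h],f)$, where $h$ is a binary form of degree $r$ and $h^2$ divides $f$. The nonzero forms whose largest square factor has degree $2r$ make up a locus of codimension $r$ in $V$. Over this locus $\Sigma_r\to V$ is bijective on geometric points. Since $Y_n\to V$ is flat, a class of codimension $q$ supported over $V\setminus U$ is a sum of push-forwards from the spaces $\Sigma_r\times_VY_n$ with $1\le r\le q$.

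A class on $\Sigma_r\times_VY_n$ supported on $h(x_i)=0$ pushes forward to the last locus of Lemma \ref{gen}. Its image under $\Phi_n$ is a multiple of $W_i(W_i+K_i)=0$.

Where $h(x_i)\ne0$ for all $i$, the values of $f$ at the distinct $x_i$ can be prescribed freely, because $n\le2g+3-2r$. We argue as in Lemma \ref{gen}. The remaining generators are the classes $\xi\cap[\Sigma_r\times_VY_\pi]$, where $\pi$ has $m$ blocks and $\xi\in A_G^*(\PP^r\times(\PP^1)^m)$. By flat base change such a class pushes forward to $\xi'\cap[Y_\pi]$, where $\xi'\in A^*_G(V\times(\PP^1)^m)=P_m$ is the push-forward of $\xi$ from $\Sigma_r\times(\PP^1)^m$. The $P_m$-module $A_G^*(\PP^r\times(\PP^1)^m)$ is generated by $A_G^*(\PP^r\times\PP^1)$. So $\xi'$ lies in the ideal generated by the classes in $P_1$ that vanish on $\CC$. These are zero in $S_1$ by Landi's theorem. This proves injectivity in the first range.

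Now let $2q\le g+1$ and let $n$ be arbitrary. For $j\ge2$ let $e_j$ be the endomorphism of $S_n$ that replaces the index $j$ by $1$. These are commuting idempotents. They are induced by maps $\CC^n\to\CC^n$, so they preserve the kernel. An element $\xi$ of degree $q$ in the kernel is the sum of the elements
$$\xi_I=\prod_{j\in I}(1-e_j)\prod_{j\notin I}e_j\ \xi,\qquad I\subseteq\{2,\dots,n\}.$$
A monomial of degree $q$ involves at most $2q$ indices, so $\xi_I=0$ if $|I|>2q$. Otherwise $\xi_I$ is a relation among the markings in $I\cup\{1\}$. It vanishes by the first case, since $|I|+1+2q\le4q+1\le2g+3$.
\end{proof}

\section{The tautological ring of $\Hrt$}\label{FM}

The stack $\Hrt$ is the relative Fulton-MacPherson compactification \cite{FM} of $\CC^n$ over $\CH_g$. The passage from $\CC^n$ to $\Hrt$ was worked out over $\QQ$ by Tavakol \cite{T} and Petersen \cite{Pet}. We repeat their argument to see that no denominators occur. The following standard relations hold on $\Hrt$:
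\begin{equation}\label{F}
\begin{aligned}
D_ID_J&=0&&\text{unless $I,J$ are nested or disjoint},\\
\textstyle\sum_{I\ni i,j}D_I&=d^+_{ij}&&\text{for } i\ne j,\\
(d^\pm_{ik}-d^\pm_{jk})D_I&=0&&\text{for } i,j\in I \text{ and all } k.
\end{aligned}
\end{equation}

Consider a monomial $D^\mu=\prod D_I^{\mu_I}$ in which the sets that occur are pairwise nested or disjoint. Each such $I$ is the disjoint union of its maximal proper subsets that occur and of some single elements. Let $v(I)$ be the total number of these parts. The monomial is \emph{standard} if $\mu_I\le v(I)-2$ for every $I$ that occurs. Let $E(\mu)$ consist of the least elements of the maximal sets, together with the markings that lie in none of the sets.

Li \cite[Theorems 3.1 and 3.2]{Li} shows that the map
\begin{equation}\label{Li}
\bigoplus_{\mu\ \mathrm{standard}}A^*(\CC^{E(\mu)})\longrightarrow A^*(\Hrt),\qquad(\xi_\mu)\mapsto\sum\xi_\mu D^\mu
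\end{equation}
is bijective; see also \cite[\S2.3]{Pet}. He works with smooth varieties and obtains the decomposition by iterating the blow-up formula. It therefore holds for equivariant Chow rings, and in the same form for $H^*_{\Aut X}(X[n];\Lambda)$, $H^*(X[n];\Lambda)$ and $A^*(X[n])$.

\begin{lem}\label{span}
Modulo \eqref{F}, every integral polynomial in the $d^\pm_{ij}$ and the $D_I$ is a sum of terms $\xi_\mu D^\mu$, where $\mu$ is standard and $\xi_\mu$ is a polynomial in the $d^\pm_{ij}$ with $i,j\in E(\mu)$.
\end{lem}

\begin{proof}
By the first relation we may assume that the sets in a monomial are nested or disjoint. Suppose that $\mu_I\ge v-1$, where $v=v(I)$. Choose elements $i_1,\dots,i_v$, one from each part of $I$. We claim that
$$\prod_{s=2}^v\Big(d^+_{i_1i_s}-\sum_{J\supseteq I}D_J\Big)\cdot\prod_{I'}D_{I'}=0,$$
where $I'$ runs over the maximal proper subsets of $I$ that occur. The $s$th factor is the sum of the $D_J$ with $i_1,i_s\in J$ and $J\not\supseteq I$. In a nonzero term of the product these sets $J$ form a chain. The largest one contains all $i_s$. It meets each $I'$ and is not contained in it, so it contains $I'$. Thus it contains $I$, a contradiction.

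This relation rewrites $D^\mu$ in terms of monomials that have a smaller $\sum\mu_J$, or the same $\sum\mu_J$ and a larger $\sum\mu_J|J|$. So the process ends with standard monomials. The third relation in \eqref{F} then removes the indices outside $E(\mu)$ from the coefficients.
\end{proof}

By Lemma \ref{span}, the isomorphism \eqref{Li} restricts to an isomorphism of abelian groups
$$R^q(\Hrt)\cong\bigoplus_{\mu\ \mathrm{standard}}R^{q-\deg D^\mu}(\CC^{E(\mu)}).$$

\begin{proof}[Proof of Theorems \ref{main} and \ref{pres}]
This decomposition is compatible with restriction to the fibers and with cycle classes. So Theorem \ref{main} follows from Theorem \ref{Cn} and Corollary \ref{groups}.

Given a relation, bring it to the form of Lemma \ref{span}. By \eqref{Li} each $\xi_\mu$ vanishes on $\CC^{E(\mu)}$. Parts (1) and (2) of Theorem \ref{pres} now follow from Theorems \ref{Cn} and \ref{CnZ}. Part (3) follows from \eqref{Li} and Theorem \ref{CnZ}.
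\end{proof}

\begin{proof}[Proof of Corollary \ref{coeff}]
The number $g(g+1)(2g+1)$ is even, so sufficiency follows from Theorem \ref{main}(2). Conversely, the class $K_1^2$ vanishes on $X[n]$. Its values at $o_1,o_2,o_3$ have orders $4g$, $2g+1$ and $2g+2$. By \eqref{Li} it is nonzero on $\Hrt$ unless all three numbers are inverted.
\end{proof}

\section{A class that vanishes on every fiber}\label{failure}

We show that $2$ has to be inverted in Theorem \ref{main}(1). Label eight markings by $0,\dots,7$. With $\gamma$ as in \eqref{gamma}, put
$$\eta=(g+1)(2g+1)(\beta_{00}-\beta_{07}),\qquad \xi=\eta\,\gamma_{123}\,\gamma_{456}.$$

\begin{prop}\label{fail}
Let $g\ge8$ be even. Then $\xi$ is nonzero in $R^5(\CH_{g,8}^{rt})$, and it vanishes in $H^*_{\Aut X}(X[8];\Z)$ for every hyperelliptic curve $X$ of genus $g$.
\end{prop}

\begin{proof}
Since $8+2\cdot5\le2g+3$, Theorem \ref{CnZ} and \eqref{Li} reduce the first claim to $\xi\ne0$ in $S_8$. The algebra
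$$A=\mathbb F_2[a,b]/(a^2,\ b^2-b,\ ab-a)$$
has basis $1,a,b$. We grade it by the degree in $a$. In $A^{\otimes7}$ put $a_I=\prod_{i\in I}a_i$, and $e_C=\sum_{i\in C}b_ia_{C\setminus\{i\}}$ for $|C|\ge2$. We have $a_ie_C=a_C$ for $i\in C$, and $e_Ce_{C'}=e_{C\cup C'}$ if $|C\cap C'|=1$. Moreover
\begin{equation}\label{model}
e_{ij}^2=0,\qquad a_ie_{jk}+a_je_{ik}+a_ke_{ij}=0.
\end{equation}
So the subring $B$ generated by the $a_i$ and $e_{ij}$ is spanned by the products $a_Ie_{C_1}\cdots e_{C_r}$ with disjoint index sets. The ideal $\mathfrak b\subset B$ generated by the $a_ia_j$ is spanned by those with $|I|\ge2$.

Put $a_0=e_{0i}=0$, and for $i\ne j$ assign
$$d^+_{ij}\mapsto e_{ij},\qquad d^-_{ij}\mapsto e_{ij}+a_i+a_j,\qquad d^\pm_{ii}\mapsto a_i.$$
This respects \eqref{L}, because $g$ is even. It respects \eqref{Q} modulo $\mathfrak b$. Indeed, if at most two nonzero indices $i,j$ occur, both factors lie in the span of $a_i,a_j,e_{ij}$, and all products of these lie in $\mathfrak b$. For three distinct nonzero indices the relation reduces to $e_{ij}e_{jk}=e_{ij}e_{ik}$ and \eqref{model}. We obtain a homomorphism $S_8\to B/\mathfrak b$, which sends $\xi$ to $a_7e_{123}e_{456}$.

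Let $\chi:A\to\mathbb F_2$ be the linear form with $\chi(1)=0$ and $\chi(a)=\chi(b)=1$. Then $\chi^{\otimes7}$ sends $a_Ie_{C_1}\cdots e_{C_r}$ to $\prod|C_s|$ if the sets cover all seven indices, and to zero otherwise. A covering product of degree $5$ has $r=2$. If $|I|\ge2$, one of the two sets $C_s$ has two elements. So $\chi^{\otimes7}$ vanishes on $\mathfrak b$ in degree $5$, while its value on $a_7e_{123}e_{456}$ is $1$. Hence $\xi\ne0$.

For the second claim let $\Gamma=\Aut X$. We first show that $\eta$ vanishes in $H^2_{\Gamma_p}(X;\Z)$ when $p_0=p$ is fixed and $\Gamma_p$ is its stabilizer. This is clear if $p$ is a Weierstra{\ss} point. Otherwise let $\bar p$ be the conjugate point. Then $\eta$ is the class of
$$\mathcal M=\big(\OO_X(\bar p-p)\otimes T_pX\big)^{(g+1)(2g+1)}.$$
The cyclic group $\Gamma_p$ acts faithfully on $\PP^1$, and it permutes freely all branch points but at most one. So its order divides $2g+1$ or $2g+2$, and it is not divisible by $4$. An involution in $\Gamma_p$ has the form $(x,y)\mapsto(-x,y)$, where $x(p)=0$ and $f$ is even of degree $2g+2$. It exchanges the two points at infinity, since $g+1$ is odd. So its only fixed points are $p$ and $\bar p$, and it acts trivially on the fibers of $\mathcal M$ there. Elements of odd order act trivially on the fibers at their fixed points because of the exponent. Thus $\mathcal M$ descends to a line bundle of degree zero on $X/\Gamma_p$, and $\eta$ vanishes.

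Now map the Borel construction of $X^8$ to the surface $X/\Gamma$ by $p_0$. Triangulate $X/\Gamma$ so that all branch points are vertices. Neighborhoods of the vertices, edges and faces give an open cover $U_0,U_1,U_2$. Each $U_i$ is a disjoint union of discs, and only $U_0$ contains branch points. We have shown that $\eta$ vanishes over $U_0$. The modified diagonal is homologically trivial on $X^3$ \cite{GS}, so $\gamma_{123}$ vanishes over $U_1$ and $\gamma_{456}$ vanishes over $U_2$. Their cup product $\xi$ is therefore zero in $H^*_\Gamma(X^8;\Z)$, and so is its pull-back to $X[8]$.
\end{proof}

\section{Concluding remarks and further directions}

Two questions about the prime two remain open. The first is whether \eqref{L}, \eqref{Q} and \eqref{F} give all integral relations up to degree $g$. By Theorem \ref{pres}, any further relation in this range is killed by a power of $2$. Our bound $(g+1)/2$ enters only in the proof of Theorem \ref{CnZ}, where we need generators for the Chow groups of $\Sigma_r\times_VY_n$.

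The second is whether $R^*(\Hrt)$ injects into the integral cohomology of the stack. Proposition \ref{fail} shows that this cannot be proved by restricting to fibers, and its class $\xi$ is a natural first test.

\end{document}
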